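\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\centerline{\LARGE Knight moves in chromatic cohomology over $\Q[x]/(x^m)$}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the knight move theorem of M.~Chmutov, S.~Chmutov and Y.~Rong from the algebra $\Q[x]/(x^2)$ to all the algebras $\Q[x]/(x^m)$. Apart from $P_\G(m)$ classes of dimension zero, where $P_\G$ is the chromatic polynomial, the cohomology of a graph $\G$ splits into pairs of classes whose bidegrees differ by $(1,-mr)$, $r\geqslant1$. We prove that only $r=1$ occurs, for every $m$, if $\G$ has treewidth at most two, that is, no $K_4$ minor. For every $m\geqslant 3$ this fails for $K_4$. For $m\geqslant3$ and $3\leqslant w<n$, the largest $r$ that occurs for graphs with $n$ vertices and treewidth at most $w$ is $w\log(2n/w)$, up to absolute constant factors. At the end, we give consequences for the Poincar\'e polynomial and for other coefficients.
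\end{abstract}

\section*{Introduction}

L.~Helme-Guizon and Y.~Rong \cite{HGR1,HGR2} attached to a graph $\G$ and a graded commutative algebra a bigraded cohomology theory that categorifies the chromatic polynomial $P_\G$. For the algebra $\Q[x]/(x^2)$ its structure was found by M.~Chmutov, S.~Chmutov and Y.~Rong \cite{CCR}. Following E.~S.~Lee \cite{Lee}, they introduced a second differential $\Phi$ of bidegree $(1,-2)$ and showed that it matches all the cohomology in pairs (``knight moves''), except for $P_\G(2)$ classes of dimension zero. A.~Lowrance and R.~Sazdanovi\'c \cite{LS} carried this over to finite prime fields and determined the integral cohomology.

Both proofs use the fact that the cohomology of a connected graph lies on two diagonals. This is special to $x^2$. Over $\A_m=\Q[x]/(x^m)$ with $m\geqslant3$ the number of diagonals grows with the graph, and already for $m=3$ the integral theory is not determined by $P_\G$ \cite{PPS,SS}. The cohomology of polygons \cite{Pr}, the support \cite{HPR} and the homological span \cite{BCDP} are known for all $m$, but we know of no general knight move theorem for $m\geqslant3$.

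Deforming $x^m$ to $x^m-1$ gives a differential $\Phi$ of bidegree $(1,-m)$ and a spectral sequence. It leaves $P_\G(m)$ classes of dimension zero, and cancels the others in pairs whose bidegrees differ by $(1,-mr)$. Let $\ell_m(\G)$ be the largest $r$ that occurs. In this notation the theorem of \cite{CCR} says that $\ell_2(\G)\leqslant1$. We prove that, for every $m$,
$$\ell_m(\G)\leqslant 1\qquad\text{if $\G$ has treewidth at most $2$}$$
(Theorem \ref{knight}). These are the graphs without a $K_4$ minor; they include all series-parallel and all outerplanar graphs. No larger minor-closed class will do, since $\ell_m(K_4)\geqslant2$ for all $m\geqslant3$ (Proposition \ref{K4}). We then find the order of growth in all the remaining cases. If $L_m(n,w)$ is the maximum of $\ell_m$ over graphs with at most $n$ vertices and treewidth at most $w$, then
$$c_0\, w\log_2\frac{2n}{w}\ \leqslant\ L_m(n,w)\ \leqslant\ 3\,w\log_2\frac{2n}{w}
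\qquad (m\geqslant3,\ \ 3\leqslant w<n)$$
with an absolute constant $c_0>0$ (Theorem \ref{growth}). In particular, the spectral sequence can have arbitrarily many nontrivial pages, even on planar graphs of treewidth three. For comparison, the knight move conjecture for knots was disproved in \cite{MM}.

As in the work of A.~Alishahi and N.~Dowlin on knots \cite{AD}, we treat $\ell_m$ as the order of torsion over a polynomial ring. The knight move theorem then comes from a decomposition of complexes of bimodules, and not from a count of diagonals. It holds in a form valid for every monic polynomial over every commutative ring (Theorem \ref{different}).

The lower bounds start from the observation that the transpose of the first differential presents the coloring ideal of D.~Bayer \cite{Bay}. This ties $\ell_m$ to the degrees of Nullstellensatz certificates. Through this link, the results of \cite{DLMO} give the case $m=3$ of Proposition \ref{K4}, and those of \cite{LN} (see also \cite{CRNPR}) give linear growth in $n$ for each fixed $m\geqslant 3$. Those results concern graphs with no proper $m$-coloring, so they do not apply when the treewidth is less than $m$. Our examples combine two known arguments, for the induction principle \cite{BP,RMNPRV} and for Tseitin's parity equations \cite{Gri}, with a construction that works uniformly in $m$.

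We do not determine the best constants in Theorem \ref{growth}. It would also be interesting to know which individual graphs with a $K_4$ minor satisfy $\ell_m\leqslant1$.

\section{Definitions and preliminary results}\label{s:def}

Let $\G=(V,E)$ be a finite simple graph with ordered edges, and let $A$ be a commutative algebra over a commutative ring $\Bbbk$. A {\it state} is a subset $s\subseteq E$, viewed as a spanning subgraph; its {\it dimension} is $|s|$. To a state we assign the tensor product over $\Bbbk$ of copies of $A$, one for each connected component. The sum of these modules over the states of dimension $i$ is $C^i(\G;A)$. The differential is a signed sum over all ways to add an edge $e$ to $s$. If $e$ joins two components, their factors are multiplied; otherwise the map is the identity. The sign is $-1$ to the number of edges of $s$ that precede $e$. The cohomology is denoted by $H^i(\G;A)$.

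Fix $m\geqslant2$. For $\A_m=\Q[x]/(x^m)$, graded by $\deg x=1$, we write $C^{i,j}(\G)$ and $H^{i,j}(\G)$ for the parts of dimension $i$ and degree $j$, and $d$ for the differential. A basis of $C(\G)$ is given by the {\it enhanced states}, in which every component carries one of $1,x,\dots,x^{m-1}$. We write $\Omega\subset\C$ for the set of $m$-th roots of unity, and call a map $V\to\Omega$ a {\it coloring}.

The {\it tree-depth} $\td(\G)$ is $0$ for the empty graph, the maximum over the components for a disconnected graph, and $1+\min_v\td(\G-v)$ for a connected one.

We use the following facts.
\begin{itemize}
\item Up to isomorphism, $C(\G;A)$ does not depend on the order of the edges. It takes disjoint unions to tensor products \cite{HGR2}.
\item If $\G$ is connected with $n$ vertices and $H^{i,j}(\G)\neq0$, then \cite[Corollary 13]{HPR}
\begin{equation}\label{support}
n-1-i\ \leqslant\ j\ \leqslant\ (m-1)(n-i).
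\end{equation}
\item A graph has treewidth at most $2$ if and only if it has no $K_4$ minor. Such a graph, if it has at least two vertices, is a spanning subgraph of a {\it $2$-tree}: a graph built from one edge by repeatedly adding a vertex adjacent to both ends of an existing edge \cite{Die}.
\item In a graph of treewidth at most $w$ one can delete at most $w+1$ vertices so that each remaining component has at most half of the original vertices \cite{RS}. Repeat this until all components have at most $w$ vertices. For a graph with at most $n$ vertices and $3\leqslant w<n$ we get
\begin{equation}\label{tdtw}
\td(\G)\ \leqslant\ (w+1)\left\lceil\log_2\frac nw\right\rceil+w\ \leqslant\ 3w\log_2\frac{2n}w .
\end{equation}
\end{itemize}

\section{The differentials $\Phi$ and $d+\tau\Phi$}

\begin{defin}
The map $\Phi\colon C^{i,j}(\G)\to C^{i+1,j-m}(\G)$ is a sum over added edges, with the same signs as $d$. An edge that does not join two components contributes zero. An edge joining components labeled $x^a$ and $x^b$ gives the label $x^{a+b-m}$ if $a+b\geqslant m$, and contributes zero otherwise.
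\end{defin}

Let $\tau$ be a variable of degree $m$. Consider the graded $\Q[\tau]$-algebra
$$\B=\Q[\tau][x]/(x^m-\tau),$$
and put $C_\tau(\G)=C(\G;\B)$ and $H^i_\tau(\G)=H^i(\G;\B)$.

\begin{prop}
The complex $C_\tau(\G)$ is $C(\G)\otimes\Q[\tau]$ with the differential $d+\tau\Phi$. In particular, $\Phi^2=0$ and $d\Phi+\Phi d=0$.
\end{prop}

\begin{proof}
The elements $1,x,\dots,x^{m-1}$ form a basis of $\B$, and $x^ax^b=\tau x^{a+b-m}$ when $a+b\geqslant m$. This gives the first claim. The identities are the coefficients of $\tau^2$ and $\tau$ in $(d+\tau\Phi)^2=0$.
\end{proof}

Thus $\Phi$ induces a map $H^{i,j}(\G)\to H^{i+1,j-m}(\G)$. For $m=2$ it is the map of \cite{CCR}. A similar deformation, for face colorings of ribbon graphs, appears in \cite{BM}.

\section{Cohomology of $d+\tau\Phi$}

The results up to Remark \ref{m2} are the usual formalism of Lee's deformation.

\begin{lemma}\label{colorings}
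The cohomology of $(C(\G),d+\Phi)$ vanishes in positive dimensions, and $H^0$ has rank $P_\G(m)$.
\end{lemma}

\begin{proof}
Extend the scalars to $\C$. The algebra $\C[x]/(x^m-1)$ consists of the functions on $\Omega$, so the space of a state consists of the functions on the colorings that are constant on its components. Hence the complex is a direct sum over all colorings. The summand of a coloring is a tensor product of copies of the acyclic complex $\C\xrightarrow{1}\C$, one for each monochromatic edge. It is acyclic unless the coloring is proper, in which case it is $\C$ in dimension zero.
\end{proof}

\begin{prop}\label{pairs}
The space $H(\G)$ has a homogeneous basis consisting of $P_\G(m)$ classes of dimension zero and of pairs $(a,b)$. In each pair the bidegrees are $(i,j)$ and $(i+1,j-mr)$ for some $r\geqslant1$, the {\rm length} of the pair. The map $\Phi$ sends $a$ to $b$ in each pair of length $1$, and kills the other basis elements. The pairs of length $r$ starting in dimension $i$ correspond to the summands $\Q[\tau]/(\tau^r)$ of $H^{i+1}_\tau(\G)$.
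\end{prop}

\begin{proof}
By the graded Smith normal form, $C_\tau(\G)$ is a direct sum of graded complexes of two kinds: a single $\Q[\tau]$, and $\Q[\tau]a\to\Q[\tau]b$ with $a\mapsto\tau^rb$, $r\geqslant0$. At $\tau=1$ the second kind is acyclic. So by Lemma \ref{colorings} there are $P_\G(m)$ summands of the first kind, all in dimension zero. Setting $\tau=0$ gives the basis. The action of $\Phi$ is read off from the summands, because it is the connecting map of
$0\to C_\tau/\tau\xrightarrow{\tau}C_\tau/\tau^2\to C_\tau/\tau\to0$.
\end{proof}

\begin{defin}
Let $\ell_m(\G)$ be the largest length of a pair, or $0$ if there are no pairs. Equivalently, it is the least $r\geqslant0$ with $\tau^rH^i_\tau(\G)=0$ for all $i>0$.
\end{defin}

In the spectral sequence of the bicomplex $(C(\G),d,\Phi)$ we have $E_1=H(\G)$, and the differential on $E_r$ cancels the pairs of length $r$. So the sequence collapses exactly at $E_{\ell_m(\G)+1}$. By Proposition \ref{pairs}, $\Phi$ is exact on $H(\G)$ in all positive dimensions if and only if $\ell_m(\G)\leqslant1$.

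\begin{rem}\label{m2}
For connected $\G$, the inequalities (\ref{support}) give $mr\leqslant(m-2)(n-i)+2$ for a pair of length $r$ starting in dimension $i$. For $m=2$ this is $r\leqslant1$, and we recover the theorem of \cite{CCR} by its original argument.
\end{rem}

The next bound holds for all graphs. It is a cohomological analogue of the familiar passage from a decision tree to a Nullstellensatz certificate.

\begin{theorem}\label{depth}
For every graph, $\ell_m(\G)\leqslant\frac{m-1}{m}\td(\G)$.
\end{theorem}

\begin{proof}
Extend the scalars to $\Lambda=\C[z]$, with $\tau=z^m$, and put $B=\Lambda[x]/(x^m-z^m)$. For a bounded complex $X$ of finitely generated free graded $\Lambda$-modules, let $\ord X$ be the least $k$ such that $z^k$ kills the torsion of its cohomology. Then $\ord C(\G;B)=m\ell_m(\G)$.

Let $W\subseteq V$ and $\sigma\colon W\to\Omega$. Define a quotient $C(\G,\sigma)$ of $C(\G;B)$ by imposing, for each $v\in W$, the relation $x=\sigma(v)z$ on the component of $v$, and by killing every state in which some component contains two different colors. In a surviving state, a component contributes $\Lambda$ if it meets $W$, and $B$ otherwise. We prove by induction on $|V\setminus W|$ that
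$$\ord C(\G,\sigma)\leqslant(m-1)\td(\G-W).$$
The theorem is the case $W=\varnothing$.

If $W=V$, then as in Lemma \ref{colorings} the complex is acyclic or equal to $\Lambda$.

Suppose that $\G-W$ has components $U_1,\dots,U_k$ with $k\geqslant2$. Let $\G_i$ be the graph on $W\cup U_i$ formed by the edges meeting $U_i$, and put the edges inside $W$ into $\G_1$. A path joining two differently colored vertices of $W$ contains such a path lying in one $\G_i$. It follows that $C(\G,\sigma)=\bigotimes_\Lambda C(\G_i,\sigma)$. By the K\"unneth formula over $\Lambda$, the order of a tensor product is at most the largest order of a factor.

Finally, suppose that $\G-W$ is connected, and choose $v\notin W$ with $\td(\G-W-v)=\td(\G-W)-1$. Let $\sigma_\omega$ extend $\sigma$ by $v\mapsto\omega$. Consider the natural chain map
$$\rho\colon C(\G,\sigma)\longrightarrow\bigoplus_{\omega\in\Omega}C(\G,\sigma_\omega).$$
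On a state where the component of $v$ meets $W$, it is an isomorphism. On the other states it is induced by the evaluation map $B\to\Lambda^m$ at the points $x=\omega z$. This map is injective. Its image contains $z^{m-1}\Lambda^m$, as the polynomials $\prod_{\omega'\neq\omega}(x-\omega'z)$ show. So $\rho'=\rho^{-1}\circ z^{m-1}$ is a chain map with $\rho'\rho=z^{m-1}$. Therefore $\ord C(\G,\sigma)\leqslant m-1+\max_\omega\ord C(\G,\sigma_\omega)$, which completes the induction.
\end{proof}

\subsection*{The coloring ideal}

Take a variable $x_v$ for each vertex, and for an edge $e=vv'$ put
$$h_e=\frac{x_v^m-x_{v'}^m}{x_v-x_{v'}} .$$
At a coloring, $h_e$ vanishes if and only if the ends of $e$ have different colors.

\begin{lemma}\label{certificate}
Let $\Psi\in\Q[x_v:v\in V]$ be homogeneous and vanish at all proper colorings. Then, as a function on $\Omega^V$,
$$\Psi=\sum_{e\in E}h_ep_e$$
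for some polynomials $p_e$ with $\deg(h_ep_e)\leqslant\deg\Psi+m\ell_m(\G)$.
\end{lemma}

\begin{proof}
The module $C^0_\tau(\G)$ is the ring $O=\Q[x_v:v\in V]/(x_v^m-x_{v'}^m: v,v'\in V)$, with $\tau=x_v^m$. On $\B$ consider the $\Q[\tau]$-bilinear form that sends $(p,q)$ to the coefficient of $x^{m-1}$ in $pq$. The basis dual to $(x^a)$ is $(x^{m-1-a})$. Hence the transpose of the multiplication is $p\mapsto\sum_a px^a\otimes x^{m-1-a}$. It follows that the cokernel of the transpose of $C^0_\tau\to C^1_\tau$ is $O/J$, where $J$ is the ideal generated by the $h_e$. A matrix and its transpose have the same elementary divisors, so $\tau^{\ell_m(\G)}$ kills the torsion of $O/J$.

Over $\C$, the quotient of $O/J$ by $\tau-1$ is the ring of functions on the proper colorings. So $\Psi$ maps to zero there. A homogeneous element of a finitely generated graded $\Q[\tau]$-module that vanishes modulo $\tau-1$ is torsion. Thus $\tau^{\ell_m(\G)}\Psi\in J$. Write this element as a homogeneous combination of the $h_e$ and set $\tau=1$.
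\end{proof}

\section{Knight Move}\label{s:knight}

\begin{theorem}[Knight Move]\label{knight}
Let $m\geqslant2$, and let $\G$ be a graph without a $K_4$ minor. Then $\ell_m(\G)\leqslant1$. That is, the sequence
$$H^{i-1,j+m}(\G)\xrightarrow{\ \Phi\ }H^{i,j}(\G)\xrightarrow{\ \Phi\ }H^{i+1,j-m}(\G)$$
is exact for all $i>0$ and all $j$, and the kernel of $\Phi$ on $H^0(\G)$ has rank $P_\G(m)$.
\end{theorem}

Since $\tau=\frac xm\cdot mx^{m-1}$ in $\B$, this is the case $\Bbbk=\Q[\tau]$, $f=x^m-\tau$, $\delta=\tau$ of the following statement.

\begin{theorem}\label{different}
Let $\Bbbk$ be a commutative ring, $f\in\Bbbk[x]$ a monic polynomial of degree $m\geqslant2$, and $A=\Bbbk[x]/(f)$. Let $\delta\in\Bbbk$ be divisible by $f'(x)$ in $A$. If $\G$ has no $K_4$ minor, then $\delta\, H^i(\G;A)=0$ for all $i>0$.
\end{theorem}

For the proof, put
$$R=A\otimes_\Bbbk A=\Bbbk[x,y]/(f(x),f(y)),\qquad u=x-y,\qquad h=\frac{f(x)-f(y)}{x-y}.$$
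We have $R=A[y]/((y-x)h)$, and both factors are monic in $y$. So the annihilator of $u$ is $hR$, and that of $h$ is $uR$. The modules $hR\cong R/uR=A$ and $uR\cong R/hR$ are free over $A$, whether $A$ acts through $x$ or through $y$. Also $h\equiv f'(x)$ modulo $u$, so $\delta\in(u,h)$.

A {\it network} is a graph with an ordered pair of distinct vertices, its terminals. Its cochain complex is a complex of $R$-modules: $x$ and $y$ act on the components of the two terminals. Gluing two networks along both terminals ({\it in parallel}) corresponds to $X\otimes_RY$. Gluing the second terminal of one to the first terminal of the other ({\it in series}) corresponds to $X\otimes_AY$, where $A$ acts on $X$ through $y$ and on $Y$ through $x$. Both statements hold state by state, because $I\mapsto A^{\otimes I}$ takes pushouts of finite sets to tensor products.

For $a\geqslant0$, let $T$ be the infinite complex
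$$Re_0\to Re_1\to Re_2\to\cdots,\qquad e_i\mapsto g_ie_{i+1},\qquad
g_i=\begin{cases}h&\text{if $a-i$ is odd,}\\ u&\text{if $a-i$ is even.}\end{cases}$$
It depends only on the parity of $a$. Let $T_a$ be its subcomplex
$$Re_0\to\cdots\to Re_{a-1}\to hRe_a .$$
This is a truncation of the classical periodic resolution of the bimodule $A$. It is exact in positive dimensions. Over $A$, acting on either side, its terms and its $H^0$ are free, so it is homotopy equivalent to a free $A$-module in dimension zero. The two networks on two vertices have the complexes $R$ (no edge) and $T_1$ (one edge).

Call a complex of $R$-modules {\it negligible} if multiplication by $\delta$ on it is null-homotopic over $R$. Since $\delta\in\Bbbk$, a product of either kind is negligible as soon as one factor is. Call $X$ a {\it retract} of $Y$ if there are chain maps $X\to Y\to X$ whose composition is homotopic to the identity. Let $\K$ be the class of retracts of finite direct sums of negligible complexes, of $R$ in dimension zero, and of the $T_a$ with $a\geqslant1$.

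\begin{proof}[Proof of Theorem \ref{different}]
Every complex in $\K$ has its cohomology in positive dimensions killed by $\delta$. Both products preserve direct sums and retracts. So Lemmas \ref{parallel} and \ref{series} below show that $\K$ is closed under both products.

The case of one vertex is trivial, so let $\G$ be a spanning subgraph of a $2$-tree. Each step in the construction of a $2$-tree replaces an edge by that edge in parallel with two edges in series. Hence $\G$ is obtained from the two networks on two vertices by series and parallel gluings. Therefore $C(\G;A)\in\K$.
\end{proof}

\begin{lemma}\label{parallel}
{\rm 1.} If $a,b\geqslant0$ have different parities, then $T_a\otimes_RT_b$ is negligible.\\
{\rm 2.} If $1\leqslant a\leqslant b$ have the same parity, then $T_a\otimes_RT_b$ is the direct sum of $T_a$ and a negligible complex.
\end{lemma}

\begin{proof}
1. The map $e_{2i+1}\mapsto e_{2i}$, $e_{2i}\mapsto0$ is a null-homotopy for multiplication by $g_0$ on $T$, and it preserves $T_a$. So $h$ is null-homotopic on $T_a$ for odd $a$, and $u$ is for even $a$. On $T_a\otimes_RT_b$ both are null-homotopic, and hence so is $\delta\in(u,h)$.

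2. The projection $T_b\to Re_0$ gives a surjective chain map $\pi\colon T_a\otimes_RT_b\to T_a$. Its kernel is a shift of $T_a\otimes_RT_{b-1}$, which is negligible by part 1. It remains to find a section of $\pi$.

Both $T_a$ and $T_b$ lie in the same $T$. We use the coproduct dual to the divided power multiplication on Tate's resolution \cite{Ta}:
$$\Delta e_k=\sum_{i+j=k}\beta_{i,j}\,e_i\otimes e_j,\qquad
\beta_{i,j}=\begin{cases}0&\text{if $i$ and $j$ are odd,}\\[2pt]
\binom{\lfloor i/2\rfloor+\lfloor j/2\rfloor}{\lfloor i/2\rfloor}&\text{otherwise.}\end{cases}$$
The condition for $\Delta\colon T\to T\otimes_RT$ to be a chain map is
$$g_{i+j-1}\beta_{i,j}=g_{i-1}\beta_{i-1,j}+(-1)^ig_{j-1}\beta_{i,j-1},$$
where terms with a negative index are omitted. If $i$ and $j$ are even, this is Pascal's rule. If both are odd, the two terms on the right cancel. If exactly one is odd, one term on the right is zero and the other equals the left side.

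In dimensions at most $a$, the map $T_a\otimes_RT_b\to T\otimes_RT$ is injective, since in each summand one of the two factors is free. Its image contains $\Delta e_k$ for $k<a$, and also $h\Delta e_a$. So $\Delta$ defines a map $T_a\to T_a\otimes_RT_b$ that commutes with the differentials leaving dimensions less than $a$. It also commutes with the differential leaving dimension $a$: the element $he_a$ is the coboundary of $e_{a-1}$, so its image is a coboundary and hence a cocycle. Finally, $\beta_{k,0}=1$ gives $\pi\Delta=\id$.
\end{proof}

\begin{lemma}\label{series}
For $a,b\geqslant1$, the complexes $R\otimes_AR$, $R\otimes_AT_a$, $T_a\otimes_AR$ and $T_a\otimes_AT_b$ belong to $\K$.
\end{lemma}

\begin{proof}
The first one is $R^m$. The second is $A\otimes_\Bbbk T_a$. As a complex of $A$-modules through $y$, $T_a$ is homotopy equivalent to some $A^r$ in dimension zero. So $A\otimes_\Bbbk T_a$ is homotopy equivalent over $R$ to $R^r$. The third is symmetric.

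Let $X=T_a\otimes_AT_b$ and $k=a+b$. The top term $X^k$ is $A$, and $X^0,\dots,X^{k-1}$ are finitely generated free $R$-modules. Over $\Bbbk$, $X$ is homotopy equivalent to a sum of copies of $T_b$, so it is exact in positive dimensions. Thus $X$ and $T_k$ are two partial free resolutions of $A$ of the same length. The comparison theorem gives chain maps $X\to T_k\to X$ whose composition $\gamma$ is the identity on $X^k$. By the same theorem, $\id-\gamma$ is homotopic to a chain map $\theta$ that vanishes in all positive dimensions. Such a $\theta$ factors through the projection of $X$ onto $X^0$, regarded as a complex in dimension zero. Since $\id\simeq\gamma+\theta$, the complex $X$ is a retract of $T_k\oplus X^0$.
\end{proof}

The hypothesis on $\G$ cannot be dropped.

\begin{prop}\label{K4}
For every $m\geqslant3$ we have $\ell_m(K_4)\geqslant2$.
\end{prop}

\begin{proof}
The module of a one-edge state is $\Q[x,y,z]/(x^m-y^m,x^m-z^m)$, where $x$ belongs to the edge, $y$ and $z$ belong to the other two vertices, and $\tau=x^m$. Let $\xi\in C^1_\tau(K_4)$ have the entry $(x-y)(x-z)$ at each of the six edges. After adding an adjacent edge this entry becomes zero. For two disjoint edges both entries become the same square. So $\xi$ is a cocycle. We show that $\tau\xi$ is not a coboundary.

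The monomials $x^ay^bz^c$ with $a\geqslant0$ and $0\leqslant b,c<m$ form a $\Q$-basis of the module above. Put
$$\lambda(x^ay^bz^c)=4bc-a(b+c)+a-b-c,$$
which is symmetric in $b$ and $c$. Define $\lambda$ on $C^1_\tau(K_4)$ by summing over the edges. The value on $\tau(x-y)(x-z)$ is $(m+2)+1+1+(2-m)=6$, so $\lambda(\tau\xi)=36$.

Since $m+2<2m$, the part of $C^0_\tau(K_4)$ of degree $m+2$ is spanned by the monomials $\tau^\epsilon\prod_i x_i^{\alpha_i}$ with $\epsilon\in\{0,1\}$, $0\leqslant\alpha_i<m$ and $\epsilon m+\sum\alpha_i=m+2$. At an edge $ij$ with complement $kl$, the coboundary of such a monomial has $(a,b,c)=(\alpha_i+\alpha_j+\epsilon m,\alpha_k,\alpha_l)$. Summing over the six edges,
$$\sum4\alpha_k\alpha_l=\sum(\alpha_i+\alpha_j)(\alpha_k+\alpha_l),\qquad
\sum(\alpha_i+\alpha_j-\alpha_k-\alpha_l)=0 .$$
So the value of $\lambda$ on the coboundary is $\epsilon m(6-3\sum\alpha_i)$. This is zero, because $\epsilon=1$ forces $\sum\alpha_i=2$.
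\end{proof}

\section{Long knight moves}

Recall that $L_m(n,w)$ is the maximum of $\ell_m(\G)$ over the graphs with at most $n$ vertices and treewidth at most $w$.

\begin{theorem}\label{growth}
There is an absolute constant $c_0>0$ such that for all $m\geqslant3$ and all $3\leqslant w<n$,
$$c_0\,w\log_2\frac{2n}w\ \leqslant\ L_m(n,w)\ \leqslant\ 3w\log_2\frac{2n}w .$$
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{depth} and (\ref{tdtw}).

Let $w<288$. Apply Proposition \ref{planar} below with $N=\lfloor(n-1)/3\rfloor$. Then $N+1\geqslant\max(2,n/3)$, so $(N+1)^3\geqslant n$, and
$$L_m(n,w)\geqslant\frac1{12}\log_2n\geqslant\frac{w}{3456}\log_2\frac{2n}w .$$

Let $w\geqslant288$. Choose the largest $M=3\cdot2^k$ with $48M\leqslant w$; then $k\geqslant1$ and $M>w/96$. Apply Proposition \ref{wide} below with $N=\lfloor(n-1)/(24M)\rfloor$. Here $N\geqslant\lfloor n/w\rfloor\geqslant1$, so $\log_2(N+1)\geqslant\frac12\log_2(2n/w)$. Hence $c_0=10^{-6}$ works in both cases.
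\end{proof}

\subsection{From three colors to $m$ colors}

Throughout this section $m\geqslant3$. A {\it celled graph} is a graph $\Theta$ with a base vertex $o$ and a partition of the other vertices into {\it cells}, each of which spans an edge or a triangle. We call $\Theta$ {\it obstructed} if no independent set contains $o$ and meets every cell.

A {\it marking} is a map $\sigma\colon V(\Theta)\to\{0,1,2\}$ with $\sigma(o)=0$ that is injective on each cell and takes the value $0$ on each cell. An edge is {\it bad} for $\sigma$ if its ends have the same value. A complex function on the markings has {\it degree} at most $k$ if it is a sum of functions each depending on the values at no more than $k$ vertices. Let $D(\Theta)$ be the least $k$ for which there is an identity
\begin{equation}\label{partition}
1=\sum_{e\in E(\Theta)}F_e,
\end{equation}
where each $F_e$ has degree at most $k$ and vanishes at the markings for which $e$ is not bad.

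Form a graph $\Theta^+$ by adding, for each cell $Q$, a new vertex $\hat Q$ adjacent to $o$ and to all of $Q$. There is one exception: if $m=3$ and $|Q|=3$, no vertex is added.

\begin{prop}\label{transfer}
If $\Theta$ is obstructed, then $\ell_m(\Theta^+)\geqslant D(\Theta)/4$.
\end{prop}

\begin{proof}
For each new vertex $\hat Q$, let $\varphi_Q$ be the sum of all monomials of degree $m-1-|Q|$ in the variables of $Q\cup\{o,\hat Q\}$. It is the divided difference of $x^m-1$ at these $|Q|+2$ points, so it vanishes when they are distinct elements of $\Omega$. Put $\Psi=\prod\varphi_Q$.

Suppose that $\Psi\neq0$ at a proper coloring. Then every cell contains a vertex with the color of $o$; for a triangle and $m=3$ this is automatic. The vertices of this color form an independent set, contrary to the hypothesis. So Lemma \ref{certificate} applies and gives
\begin{equation}\label{psi}
\Psi=\sum_e h_ep_e\ \text{ on all colorings of $\Theta^+$},\qquad\deg(h_ep_e)\leqslant\deg\Psi+m\ell,
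\end{equation}
where $\ell=\ell_m(\Theta^+)$.

We first eliminate the new variables. Define
$$I_Q(p)=\frac1m\sum_{\omega\in\Omega}\omega\prod_{v\in Q}(\omega-x_v)\cdot p\big|_{x_{\hat Q}=\omega}.$$
The sum $\frac1m\sum\omega^{a+1}$ is $1$ if $a\equiv-1\pmod m$, and $0$ otherwise. Therefore $I_Q$ lowers the degree by at least $m-1-|Q|=\deg\varphi_Q$, and $I_Q(\varphi_Q)=1$. The composition $I$ of all the $I_Q$ thus satisfies
$$I(\Psi)=1,\qquad\deg I(h_ep_e)\leqslant m\ell .$$

Next put $\kappa=\lfloor(m-1)/2\rfloor\geqslant m/4$. Let $Z_0=\{1\}$, and choose disjoint sets $Z_1,Z_2\subset\Omega\setminus\{1\}$ of size $\kappa$. For a polynomial $p$ in one variable, let $E_j(p)$ be the value at $1$ of its Lagrange interpolant on $Z_j$. Then $E_j$ is a linear combination of evaluations at the points of $Z_j$, and $E_j(x^a)=1$ for all $j$ when $a<\kappa$. For a marking $\sigma$, let $E_\sigma$ apply $E_{\sigma(v)}$ to the variable $x_v$, for every $v\in V(\Theta)$. For a monomial $p$, the number $E_\sigma(p)$ depends only on the values of $\sigma$ at the vertices whose exponent is at least $\kappa$. Hence
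$$F_e(\sigma)=E_\sigma\big(I(h_ep_e)\big)$$
has degree at most $m\ell/\kappa\leqslant4\ell$.

The functional $E_\sigma\circ I$ is a linear combination of evaluations at colorings of $\Theta^+$. In each of them, every $v\in V(\Theta)$ has a color in $Z_{\sigma(v)}$, and the color of $\hat Q$ differs from all the colors on $Q$. It also differs from the color $1$ of $o$, since $\sigma$ takes the value $0$ on $Q$. So $F_e(\sigma)=0$ unless $e$ is an edge of $\Theta$ that is bad for $\sigma$. Applying $E_\sigma\circ I$ to (\ref{psi}) now gives an identity (\ref{partition}).
\end{proof}

\subsection{Chains}

By a {\it measure} on a finite set we mean any linear functional on the complex functions on it; no positivity is required. Its support is the set of points with nonzero weight.

\begin{lemma}\label{chain}
Divide the cells of $\Theta$ into groups $V_1,\dots,V_N$. For each $i$, let $\nu_i^0,\nu_i^1$ be measures of total mass $1$ on the markings of $V_i$. For $s\in\{0,1\}^N$ put $\nu_s=\bigotimes_i\nu_i^{s_i}$, and set $s_0=1$, $s_{N+1}=0$. Let $\kappa\geqslant1$, and assume the following.\\
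{\rm 1.} The measures $\nu_i^0$ and $\nu_i^1$ agree on all functions that depend on fewer than $\kappa$ vertices.\\
{\rm 2.} For each edge $e$ there is an $i\in\{0,\dots,N\}$ such that $e$ can be bad on the support of $\nu_s$ only when $(s_i,s_{i+1})=(1,0)$.\\
Then $D(\Theta)\geqslant\kappa\log_2(N+1)$.
\end{lemma}

\begin{proof}
A function of at most $D$ vertices is a linear combination of products $\prod p_i$, where $p_i$ depends on $D_i$ vertices of $V_i$ and $\sum D_i\leqslant D$. The factor $\nu_i^{s_i}(p_i)$ depends on $s_i$ only if $D_i\geqslant\kappa$. So applying $\nu_s$ to an optimal identity (\ref{partition}) gives $1=\sum_eG_e(s)$, where $G_e$ is a multilinear polynomial of degree at most $D(\Theta)/\kappa$. By condition 2, $G_e$ vanishes unless $(s_i,s_{i+1})=(1,0)$, for some $i$ depending on $e$. Put $k=\lfloor\log_2N\rfloor$. Since $k+1\geqslant\log_2(N+1)$, it suffices to show that some $G_e$ has degree greater than $k$.

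This is the degree bound for the induction principle \cite{BP}. We include the proof by reversible pebbling (see \cite{Ben,LV,RMNPRV}). A {\it move} on a set $U\subseteq\{1,\dots,N\}$ adds or removes $i+1$, provided that $i=0$ or $i\in U$. Call $U$ {\it $k$-reachable} if moves lead from $\varnothing$ to $U$ through sets of size at most $k$.

We claim that all elements of a $k$-reachable set are less than $2^k$. This is clear for $k=0$. For $k\geqslant1$ put $b=2^{k-1}$, and suppose that a sequence of moves reaches an element $\geqslant2b$. Split each set into its left part (elements $\leqslant b$) and its right part. Consider the last moment at which the right part is empty. At that moment the left part contains $b$, and afterwards it has at most $k-1$ elements. It never becomes empty again, for otherwise, reversing time, $b$ would lie in a $(k-1)$-reachable set. So the right part has at most $k-1$ elements from then on. Shifted down by $b$, it is $(k-1)$-reachable, and so its elements are less than $2b$. This contradiction proves the claim.

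Write $s^U=\prod_{i\in U}s_i$. Let $\mathcal L(s^U)$ be $1$ if $U$ is $k$-reachable and $0$ otherwise, and extend linearly. Let $G$ be multilinear of degree at most $k$ and vanish unless $(s_i,s_{i+1})=(1,0)$. If $i<N$, then $G$ is a combination of differences $s^U-s^{U'}$, where $U$ and $U'$ have size at most $k$ and differ by a move. If $i=N$, it is a combination of monomials $s^U$ with $N\in U$, and $N\geqslant2^k$. In both cases $\mathcal L(G)=0$. Since $\mathcal L(1)=1$, the $G_e$ cannot all have degree at most $k$.
\end{proof}

\begin{prop}\label{planar}
For each $N\geqslant1$ there is a planar graph $\G$ with $3N+1$ vertices and treewidth at most $3$ such that $\ell_m(\G)\geqslant\frac14\log_2(N+1)$ for all $m\geqslant3$.
\end{prop}

\begin{proof}
Let $\Theta$ be the cycle $o,a_1,c_1,\dots,a_N,c_N$, with cells $V_i=\{a_i,c_i\}$. An independent set that contains $o$ and meets every cell must contain $c_1,c_2,\dots,c_N$ in turn, and $c_N$ is adjacent to $o$. So $\Theta$ is obstructed.

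Let $\nu_i^1$ and $\nu_i^0$ be the unit masses at $(\sigma(a_i),\sigma(c_i))=(2,0)$ and $(0,1)$, respectively. The edge $c_ia_{i+1}$ is bad only when $(s_i,s_{i+1})=(1,0)$. The edge $oa_1$ is bad only when $s_1=0$, and $oc_N$ only when $s_N=1$. So Lemma \ref{chain} applies with $\kappa=1$, and Proposition \ref{transfer} gives the bound for $\G=\Theta^+$. The graph $\G-o$ is a row of triangles joined by bridges. It is outerplanar, so $\G$ is planar and has treewidth at most $3$.
\end{proof}

\subsection{Wide chains}

\begin{prop}\label{wide}
Let $M=3\cdot2^k$ with $k\geqslant1$, and let $N\geqslant1$. There is a graph $\G$ with at most $24MN+1$ vertices and treewidth at most $48M$ such that $\ell_m(\G)\geqslant\frac{M}{576}\log_2(N+1)$.
\end{prop}

\begin{proof}
{\it Step 1. Parity equations.} By \cite[Theorem 5.5 and its proof]{MSS}, iterated $2$-lifts of $K_{3,3}$ give a cubic bipartite graph $X$ with $M$ vertices and second adjacency eigenvalue at most $2\sqrt2$. It is connected. If $\partial U$ denotes the set of edges leaving a vertex set $U$, the usual eigenvalue bound gives
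$$|\partial U|\geqslant\tfrac12(3-2\sqrt2)|U|\geqslant|U|/12\qquad\text{for }|U|\leqslant M/2 .$$
Fix signs $\epsilon_v$, $v\in V(X)$, with product $-1$. For $y\in\{\pm1\}^{E(X)}$ and $F\subseteq E(X)$ write $y^F=\prod_{e\in F}y_e$. Say that $y$ {\it satisfies} $v$ if $y^{\partial v}=\epsilon_v$. No $y$ satisfies all the vertices.

Following \cite{Gri}, define a measure $\mathcal E$ on $\{\pm1\}^{E(X)}$ by setting $\mathcal E(y^F)=\prod_{v\in U}\epsilon_v$ if $F=\partial U$ with $|U|<M/2$, and $\mathcal E(y^F)=0$ otherwise. Such a $U$ is unique, and $\mathcal E(1)=1$. Let $|F|\leqslant M/48$. If $F$ is not of the form $\partial U$, neither is the symmetric difference $F\triangle\partial v$. If it is, we can take $|U|\leqslant M/4$, and then $|U\triangle\{v\}|<M/2$. In both cases $\mathcal E((1-\epsilon_vy^{\partial v})y^F)=0$. Consequently:
\begin{itemize}
\item[$(*)$] $\mathcal E(g)=0$ if $g$ depends on at most $M/48$ coordinates and vanishes whenever a fixed vertex $v$ is satisfied.
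\end{itemize}

{\it Step 2. Selectors.} A {\it selector} consists of six triangular cells $\{a_j,b_j,c_j\}$, $1\leqslant j\leqslant6$, together with the edges $c_ja_{j+1}$ for $j<6$, $oa_1$ and $oc_6$. The vertices $b_j$ are its {\it ports}. As in Proposition \ref{planar}, an independent set that contains $o$ and meets all six cells must contain a port.

Conversely, suppose that every port is given an {\it idle value}, $1$ or $2$. For each $j$ we fix a marking that {\it selects} $b_j$. It takes the values $(1,0,2)$ on $(a_j,b_j,c_j)$. The other ports have their idle values, and the vertices $c_i$ with $i<j$ and $a_i$ with $i>j$ have the value $0$. This determines the marking, and no edge of the selector is bad for it.

{\it Step 3. The graph.} Each group $V_i$, $1\leqslant i\leqslant N$, has one selector for each vertex $v$ of $X$. Four of its ports are labeled by the four choices of signs on $\partial v$ that satisfy $v$. Their idle value is $1$ or $2$, according to the side of the bipartition that contains $v$. The other two ports are called {\it forward}, with idle value $1$, and {\it backward}, with idle value $2$. Add the following edges.
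\begin{itemize}
\item Inside $V_i$, join two labeled ports at adjacent vertices $v,v'$ of $X$ if their labels disagree on the edge $vv'$.
\item Join every forward port of $V_i$ to every backward port of $V_{i+1}$.
\item Join $o$ to the backward ports of $V_1$ and to the forward ports of $V_N$.
\end{itemize}
Call the result $\Theta$, and put $\G=\Theta^+$. With its new vertices, each group has at most $24M$ vertices. The bags formed by $o$ and two consecutive groups show that $\G$ has treewidth at most $48M$.

Suppose that an independent set contains $o$ and meets every cell. It contains a port of every selector. In each group it contains a forward or a backward port, since otherwise the labels of its ports would define a $y$ satisfying all the vertices. In $V_1$ this port must be forward. Then the same holds in $V_2,\dots,V_N$, which is impossible in $V_N$. So $\Theta$ is obstructed.

{\it Step 4. The measures.} For $y\in\{\pm1\}^{E(X)}$ define markings $\sigma^0(y)$ and $\sigma^1(y)$ of a group. At a satisfied vertex $v$, both select the port labeled by the restriction of $y$ to $\partial v$. At an unsatisfied vertex, $\sigma^1(y)$ selects the forward port and $\sigma^0(y)$ the backward one. Let $\nu_i^0$ and $\nu_i^1$ be the images of $\mathcal E$ under $\sigma^0$ and $\sigma^1$.

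Ports joined by an edge have different idle values, so such an edge is bad only if both ports are selected. This never happens inside a group. Forward ports are selected only by $\sigma^1$, and backward ports only by $\sigma^0$. Hence condition 2 of Lemma \ref{chain} holds.

Let $p$ be a function on the markings of a group that depends on fewer than $\kappa=\lceil M/144\rceil$ vertices. They lie in the selectors of a set $U\subseteq V(X)$ with $|U|<M/144$. The function $g(y)=p(\sigma^1(y))-p(\sigma^0(y))$ depends only on the edges of $X$ that meet $U$, and there are at most $M/48$ of these. It vanishes when all vertices of $U$ are satisfied. Order $U$, and split $g$ into a sum according to the first unsatisfied vertex of $U$. Then $(*)$ applies to each term, so $\mathcal E(g)=0$. This is condition 1.

Lemma \ref{chain} gives $D(\Theta)\geqslant\frac M{144}\log_2(N+1)$, and Proposition \ref{transfer} finishes the proof.
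\end{proof}

\section{Applications}

We record three consequences: a description of the minor-closed classes on which the knight move holds, the shape of the Poincar\'e polynomial, and versions for other coefficients.

\subsection{Minor-closed classes}

\begin{cor}
Let $m\geqslant3$, and let $\mathcal G$ be a minor-closed class of graphs. The map $\Phi$ is exact on $H(\G)$ in positive dimensions for every $\G\in\mathcal G$ if and only if $K_4\notin\mathcal G$.
\end{cor}

This follows from Theorem \ref{knight} and Proposition \ref{K4}. At the other extreme, the case $w=n-1$ of Theorem \ref{growth} shows that the largest number of nontrivial pages for a graph with $n$ vertices is of order $n$, uniformly in $m\geqslant3$.

\subsection{The Poincar\'e polynomial}

Put $R_\G(t,q)=\sum_{i,j}t^iq^j\dim H^{i,j}(\G)$.

\begin{cor}
There are polynomials $F$ and $G_r$ with nonnegative integer coefficients such that $F(1)=P_\G(m)$ and
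$$R_\G(t,q)=F(q)+\sum_{1\leqslant r<\td(\G)}(q^{mr}+t)\,G_r(t,q).$$
If $\G$ has no $K_4$ minor, then only $r=1$ is needed. In that case $F(q)=R_\G(-q^m,q)$, the Betti numbers determine the rank of $\Phi$ in every bidegree, and for $i>0$
$$\dim H^{i,j}(\G)\leqslant\dim H^{i-1,j+m}(\G)+\dim H^{i+1,j-m}(\G).$$
\end{cor}

\begin{proof}
Count the basis of Proposition \ref{pairs}, and use Theorems \ref{depth} and \ref{knight}. When only $r=1$ occurs, the coefficients of $G_1=(R_\G-F)/(q^m+t)$ are the ranks of $\Phi$.
\end{proof}

\subsection{Other coefficients}

\begin{cor}
Let $\G$ be a graph without a $K_4$ minor.\\
{\rm 1.} For every field $\mathbb F$, the space $H(\G;\mathbb F[x]/(x^m))$ carries a differential that is exact in positive dimensions and whose kernel in dimension zero has rank $P_\G(m)$. Its bidegree is $(1,-m)$ if $m\neq0$ in $\mathbb F$, and $(1,1-m)$ otherwise.\\
{\rm 2.} The groups $H^i(\G;\Z[x]/(x^m-1))$, $i>0$, are killed by $m$.
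\end{cor}

\begin{proof}
For part 1, work over $\Bbbk=\mathbb F[\tau]$. If $m\neq0$ in $\mathbb F$, take $f=x^m-\tau$. Otherwise take $f=x^m-\tau x$ with $\deg\tau=m-1$, so that $f'=-\tau$. In both cases the deformed differential is linear in $\tau$, and $f$ is separable at $\tau=1$. So Lemma \ref{colorings} and Proposition \ref{pairs} hold with the same proofs, using the roots of $f$ in an algebraic closure. Theorem \ref{different} with $\delta=\tau$ shows that all pairs have length $1$. Part 2 is Theorem \ref{different} with $\delta=m=xf'(x)$.
\end{proof}

\end{document}
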